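\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Additive Functions in Short Intervals]{Additive Functions in Short Intervals: A Short Proof of a Theorem of Mangerel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangerel showed that the averages of an arbitrary additive function over short intervals are close, in $\ell^1$, to its long average. We prove this in about a page, with a slightly better error term. Primes up to $\sqrt X$ are handled by the Chinese remainder theorem. The contribution of the larger primes is exactly a difference of two real multiplicative functions, up to truncation and scaling, so the original Matom\"aki--Radziwi\l\l{} theorem applies to it. The same decomposition gives Mangerel's $\ell^2$ theorem. In a final, optional section we replace the appeal to the Matom\"aki--Radziwi\l\l{} theorem by a direct argument from classical estimates.
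\end{abstract}
\maketitle

\section{Introduction}
Let $g:\mb N\to\mb C$ be \emph{additive}, so that $g(mn)=g(m)+g(n)$ for coprime $m$ and $n$. The fluctuations of $g$ on $[1,X]$ are measured in units of
$$
B_g(X):=\Big(\sum_{p^k\le X}\frac{|g(p^k)|^2}{p^k}\Big)^{1/2},
$$
on account of the Tur\'an--Kubilius inequality \cite[Lem.~1.5]{Ell},
\begin{equation}\label{eq:TK}
\frac1X\sum_{n\le X}\Big|g(n)-\frac1X\sum_{m\le X}g(m)\Big|^2\ll B_g(X)^2 .
\end{equation}
This paper concerns the cancellation among these fluctuations in an interval of length $h$, where $h$ may grow as slowly as we please. All implied constants are absolute.

\subsection{Short averages of multiplicative and additive functions}
For multiplicative functions the basic result is the following.

\begin{thm1}[Matom\"aki--Radziwi\l\l{} {\cite[Thm.~1]{MR}}]
Let $f:\mb N\to[-1,1]$ be multiplicative, let $3\le H\le Y$ and let $\delta>0$. Then
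$$
\Big|\frac1H\sum_{x\le m\le x+H}f(m)-\frac1Y\sum_{Y\le m\le 2Y}f(m)\Big|\le\delta+O\Big(\frac{\log\log H}{\log H}\Big)
$$
for all integers $x\in[Y,2Y]$ outside a set of size
$$
\ll Y\Big(\frac{(\log H)^{1/3}}{\delta^2H^{\delta/25}}+\frac1{\delta^2(\log Y)^{1/50}}\Big).
$$
\end{thm1}

Our main object is a simple proof of its additive counterpart. This is due to Mangerel \cite[Thm.~1.1]{Man}, who obtained the exponent $1/800$ in place of $1/300$.

\begin{thm}\label{thm:L1}
For every additive $g:\mb N\to\mb C$ and every integer $h$ with $10\le h\le X/100$,
\begin{multline*}
\frac2X\sum_{X/2<n\le X}\Big|\frac1h\sum_{n-h<m\le n}g(m)-\frac2X\sum_{X/2<m\le X}g(m)\Big|\\
\ll\Big(\sqrt{\frac{\log\log h}{\log h}}+(\log X)^{-1/300}\Big)B_g(X).
\end{multline*}
\end{thm}

A few more lines give the mean-square version \cite[Thm.~1.4]{Man}.

\begin{thm}\label{thm:L2}
Let $g:\mb N\to\mb C$ be additive. Suppose that $B_g(X)\to\infty$, that $\sum_{p^k\le X,\,k\ge2}|g(p^k)|^2p^{-k}=o(B_g(X)^2)$, and that
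\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\limsup_{X\to\infty}\frac1{B_g(X)^2}\sum_{\substack{p\le X\\|g(p)|>KB_g(X)}}\frac{|g(p)|^2}p=0 .
\end{equation}
If $h=h(X)\le X/100$ is an integer tending to infinity with $X$, then
$$
\frac2X\sum_{X/2<n\le X}\Big|\frac1h\sum_{n-h<m\le n}g(m)-\frac2X\sum_{X/2<m\le X}g(m)\Big|^2=o(B_g(X)^2).
$$
\end{thm}

These results were applied in \cite{Man} to the gaps $g(n)-g(n-1)$ and to Erd\H{o}s' conjecture on almost everywhere monotone additive functions. Mangerel's short interval theorem is also a key tool in \cite{ManS} and, as reported there, in the recent proof \cite{Anon} of that conjecture.

\subsection{Earlier work and the present method}
The only earlier proof of Theorem \ref{thm:L1} known to us is that of \cite{Man}. It recovers $g$ by Taylor expansion from the multiplicative function $e^{2\pi itg(n)/B_g(X)}$. This function is complex-valued and may correlate with some $n^{i\lambda}$. The proof therefore locates $\lambda$ using Hal\'asz' theorem and the Vinogradov--Korobov zero-free region, restricts to integers with a typical factorization, and treats the resulting cases by three extensions of the Matom\"aki--Radziwi\l\l{} theorem, taken from \cite{MRT}, \cite{KMT} and \cite{MRII}. Theorem \ref{thm:L2} is proved there separately, from a fourth extension \cite{ManDB}.

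We do not exponentiate. An integer $n\le X$ has at most one prime factor exceeding $\sqrt X$, so on $[1,X]$ a multiplicative function is an affine function of its values at such primes. This converts the large prime part of $g$ into real multiplicative functions by an exact identity, \eqref{eq:key} below. The rest of $g$ needs only the counting of multiples. The proof of Theorem \ref{thm:L1} is complete at the end of Section \ref{sec:L1}, and Theorem \ref{thm:L2} is deduced in Section \ref{sec:L2}.

The one deep input in these sections is the theorem of \cite{MR} quoted above, and it too can be removed. In Section \ref{sec:direct} we estimate the large prime part directly, quoting no theorem about multiplicative functions. This also improves the exponent $1/300$ to $1/13$.

Several ingredients are borrowed. Lemma \ref{lem:elem}(b) is Tur\'an's variance computation \cite{Tur} with shifts inserted. Cutting at $\sqrt X$ is customary in proofs of \eqref{eq:TK}, and the affine dependence on large primes is familiar, for instance from the study of random multiplicative functions. Truncating $g(p)$ at a multiple of $B_g(X)$ is taken from \cite[Sec.~4]{Man}. Section \ref{sec:direct} follows the method of \cite{MR} (see \cite{Men} for recent refinements of that method), and we indicate there which steps become easier.

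\section{Auxiliary Lemmas}
Fix $g$, $X$ and $h$ as in Theorem \ref{thm:L1}. For an arithmetic function $a$ and $r\in\{1,2\}$, write
$$
S_ha(n):=\frac1h\sum_{n-h<m\le n}a(m),\qquad \|a\|_r:=\Big(\frac2X\sum_{X/2<n\le X}|a(n)|^r\Big)^{1/r}.
$$
We may assume that $B_g(X)>0$, as otherwise $g$ vanishes on $[1,X]$. Put
$$
b(p^k):=\frac{g(p^k)-g(p^{k-1})}{B_g(X)}.
$$
With $q$ running over prime powers, we have $g(n)=B_g(X)\sum_{q|n}b(q)$ and
\begin{equation}\label{eq:b}
\sum_{q\le X}\frac{|b(q)|^2}q\le3,\qquad\sum_{q\le y}|b(q)|\ll\frac y{\sqrt{\log y}}\quad(2\le y\le X).
\end{equation}
The second bound follows from the first by Cauchy--Schwarz and Chebyshev's estimate. Our lemmas and propositions use nothing about $b$ except \eqref{eq:b}. For a set $\mc C$ of prime powers up to $X$, define
$$
g_{\mc C}(n):=\sum_{q\in\mc C,\ q|n}b(q),\qquad A_{\mc C}:=\sum_{q\in\mc C}\frac{b(q)}q,\qquad D_{\mc C}:=S_hg_{\mc C}-A_{\mc C}.
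$$

\begin{lem}\label{lem:long}
If $I\subseteq(0,X]$ is an interval of length $|I|\ge X/4$, then
$$
\frac1{|I|}\sum_{n\in I}g_{\mc C}(n)=A_{\mc C}+O\big((\log X)^{-1/2}\big).
$$
\end{lem}
\begin{proof}
The interval contains $|I|/q+O(1)$ multiples of $q$. Now use \eqref{eq:b}.
\end{proof}

\begin{lem}\label{lem:elem}
(a) For any $\mc C$ we have $\|D_{\mc C}\|_1\ll\sum_{q\in\mc C}|b(q)|/\max\{h,q\}$.\\
(b) If $\mc C$ consists of primes $p\le\sqrt X$, then $\|D_{\mc C}\|_2^2\ll 1/h+1/\log X$.
\end{lem}
\begin{proof}
We have $D_{\mc C}=\sum_{q\in\mc C}b(q)d_q$, where
$$
d_q(n):=\frac1h\sum_{0\le i<h}\Big(1_{q|n-i}-\frac1q\Big).
$$
Counting multiples of $q$ in $(n-h,n]$ gives $|d_q(n)|\le1/h$, and counting them in $[1,X]$ gives $\|d_q\|_1\ll1/q$. This proves (a), and shows that $\|d_q\|_2^2\ll1/(hq)$.

For primes $p\ne p'$ and any $i,j$, the Chinese remainder theorem gives
$$
\sum_{X/2<n\le X}\Big(1_{p|n-i}-\frac1p\Big)\Big(1_{p'|n-j}-\frac1{p'}\Big)=O(1).
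$$
Averaging over $i$ and $j$, we get $\sum_{X/2<n\le X}d_p(n)d_{p'}(n)=O(1)$. Hence, by \eqref{eq:b},
\[
\|D_{\mc C}\|_2^2\ll\frac1h\sum_{p\le\sqrt X}\frac{|b(p)|^2}p+\frac1X\Big(\sum_{p\le\sqrt X}|b(p)|\Big)^2\ll\frac1h+\frac1{\log X}.\qedhere
\]
\end{proof}

\section{The $\ell^1$ Theorem}\label{sec:L1}
In this section and the next we set
$$
\e:=\frac{\log\log h}{\log h}+(\log X)^{-1/150}.
$$

\begin{prop}\label{prop:large}
Let $K\ge1$, and let $\mc C$ be a set of primes $p\in(\sqrt X,X]$ with $|b(p)|\le K$. Then $\|D_{\mc C}\|_1\ll K\e$.
\end{prop}
\begin{proof}
By taking real and imaginary parts we may assume that $b$ is real. Define completely multiplicative functions $f_0,f_1:\mb N\to[-1,1]$ by
$$
f_0(p)=f_1(p)=1\quad(p\notin\mc C),\qquad f_0(p)=0,\quad f_1(p)=b(p)/K\quad(p\in\mc C).
$$
An integer $m\le X$ has at most one prime factor in $\mc C$, counted with multiplicity. Therefore
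\begin{equation}\label{eq:key}
g_{\mc C}(m)=K\big(f_1(m)-f_0(m)\big)\qquad(m\le X).
\end{equation}

Apply the Matom\"aki--Radziwi\l\l{} theorem to $f_0$ and $f_1$, with $H=h-1$, $\delta=100\e$ and both $Y=X/4$ and $Y=X/2$. Since $H^{\delta/25}\gg(\log h)^4$ and $\e^3\ge(\log X)^{-1/50}$, there are $O(\e X)$ exceptional integers $x$ in all. Let $n\in(X/2,X]$, and choose $Y$ so that $x=n-H$ lies in $[Y,2Y]$. If $x$ is not exceptional, then \eqref{eq:key} and Lemma \ref{lem:long} give
$$
S_hg_{\mc C}(n)=\frac1Y\sum_{Y\le m\le2Y}g_{\mc C}(m)+O(K\e)=A_{\mc C}+O(K\e).
$$
(Replacing the factor $1/H$ by $1/h$ costs $O(K/h)$.) For the remaining $O(\e X)$ values of $n$ we use the trivial bound $D_{\mc C}(n)\ll K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Given $K\ge1$, divide the prime powers up to $X$ into four classes:
\begin{align*}
\mc C_1&:=\{p^k:k\ge2\},&\mc C_2&:=\{p\le\sqrt X\},\\
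\mc C_3&:=\{p>\sqrt X:|b(p)|\le K\},&\mc C_4&:=\{p>\sqrt X:|b(p)|>K\}.
\end{align*}
By Lemma \ref{lem:long}, for $X/2<n\le X$ we have
\begin{equation}\label{eq:split}
\frac1{B_g(X)}\Big(S_hg(n)-\frac2X\sum_{X/2<m\le X}g(m)\Big)=\sum_{i=1}^4D_{\mc C_i}(n)+O\big((\log X)^{-1/2}\big).
\end{equation}
Lemma \ref{lem:elem}(a), Cauchy--Schwarz and \eqref{eq:b} yield
\begin{gather*}
\|D_{\mc C_1}\|_1\ll h^{-1/5}\sum_{q\in\mc C_1}\frac{|b(q)|}{q^{4/5}}\ll h^{-1/5}\Big(\sum_p\sum_{k\ge2}p^{-3k/5}\Big)^{1/2}\ll h^{-1/5},\\
\|D_{\mc C_4}\|_1\ll\frac1K\sum_{p\le X}\frac{|b(p)|^2}p\ll\frac1K .
\end{gather*}
Lemma \ref{lem:elem}(b) gives $\|D_{\mc C_2}\|_1\ll h^{-1/2}+(\log X)^{-1/2}$, and Proposition \ref{prop:large} gives $\|D_{\mc C_3}\|_1\ll K\e$. With $K=2\e^{-1/2}$ the total is $O(\sqrt\e)$, which proves the theorem.
\end{proof}

\section{The $\ell^2$ Theorem}\label{sec:L2}
\begin{proof}[Proof of Theorem \ref{thm:L2}]
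We use \eqref{eq:split} with $K$ fixed and $X\to\infty$. Lemma \ref{lem:elem}(b) gives $\|D_{\mc C_2}\|_2=o(1)$, and Proposition \ref{prop:large} gives $\|D_{\mc C_3}\|_2^2\ll K\|D_{\mc C_3}\|_1=o(1)$. For the other two classes we use the bound
$$
\|D_{\mc C}\|_2^2\ll\frac1X\sum_{m\le X}|g_{\mc C}(m)-A_{\mc C}|^2,
$$
which follows from Cauchy--Schwarz. Each $m\le X$ has at most one prime factor in $\mc C_4$, and $\sum_{p\in\mc C_4}1/p\ll1$, so $\|D_{\mc C_4}\|_2^2\ll\sum_{p\in\mc C_4}|b(p)|^2/p$.

The additive function $g_{\mc C_1}$ equals $(g(p^k)-g(p))/B_g(X)$ at $p^k\le X$. By \eqref{eq:TK} and Lemma \ref{lem:long},
$$
\|D_{\mc C_1}\|_2^2\ll\frac1{B_g(X)^2}\Big(\sum_{\substack{p^k\le X\\k\ge2}}\frac{|g(p^k)|^2}{p^k}+\sum_{p\le X}\frac{|g(p)|^2}{p^2}\Big)+\frac1{\log X}.
$$
This is $o(1)$ by hypothesis, because the last sum is at most $B_g(y)^2+B_g(X)^2/y$ for every fixed $y$. The theorem follows from \eqref{eq:tail} on letting $K\to\infty$.
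\end{proof}

\section{A Direct Treatment of the Large Primes}\label{sec:direct}
The preceding proofs do not depend on this section. Its purpose is to free them from the Matom\"aki--Radziwi\l\l{} theorem.

\begin{prop}\label{prop:direct}
For any set $\mc C$ of primes in $(\sqrt X,X]$,
$$
\|D_{\mc C}\|_1\ll\sqrt{\frac{\log\log h}{\log h}}+(\log X)^{-1/13}.
$$
\end{prop}

Applied to $\mc C_3\cup\mc C_4$ in \eqref{eq:split}, this gives Theorem \ref{thm:L1} with the exponent $1/13$. It also replaces Proposition \ref{prop:large} in Section \ref{sec:L2}.

The increasing ranges of primes, the Ramar\'e-type identity and the use of high moments below all come from \cite{MR}. What is simpler here is that $g_{\mc C}(pm)=b(p)$ does not depend on $m$. As we never restrict to integers with a typical factorization, the sum over $m$ stays unweighted. Vinogradov's bound for it takes the place of Hal\'asz' theorem, the Lipschitz estimate and the large value estimate over primes used in \cite{MR}.

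\subsection{Classical estimates}
Let $U\ge2$, and let $\mc U\subseteq[-U,U]$ have measure $|\mc U|$. The mean value theorem and the Hal\'asz--Montgomery inequality \cite[Thms.~9.1 and 9.6]{IK} give
\begin{align}
\int_{-U}^U\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt&\ll(N+U)\sum_{n\le N}|a_n|^2,\label{eq:MVT}\\
\int_{\mc U}\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt&\ll\big(N+|\mc U|\sqrt U\big)(\log U)\sum_{n\le N}|a_n|^2.\label{eq:HM}
\end{align}
(For \eqref{eq:HM}, apply the form for well-spaced points to $\mc U\cap(s+\mb Z)$ and integrate over $0\le s\le1$.) For large $M$ and any interval $I\subseteq[M/4,M]$,
\begin{equation}\label{eq:zeta}
\frac1M\sum_{m\in I}m^{-it}\ll
\begin{cases}1/|t|&\text{if }1\le|t|<M,\\
\exp\Big(-\dfrac{(\log M)^3}{200(\log|t|)^2}\Big)&\text{if }|t|\ge M,\end{cases}
\end{equation}
by the Kusmin--Landau inequality and by Vinogradov's estimate in the form \cite[Thm.~2]{Ford}, respectively. Finally, the upper bound sieve \cite[Thm.~3.6]{MV} gives, for $2\le P\le Q\le Y$,
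\begin{equation}\label{eq:sieve}
|\{m\le Y:m\text{ has no prime factor in }(P,Q]\}|\ll Y\frac{\log P}{\log Q}.
\end{equation}

\subsection{Reduction to a Dirichlet polynomial}
Set
\begin{gather*}
L:=\min\{\tfrac14\log h,(\log X)^{1/6}\},\qquad Z:=\exp((\log X)^{3/4}),\\
T_0:=(\log X)^3,\qquad T:=Xe^{-L}.
\end{gather*}
Since $\sum_{p\in\mc C}|b(p)|/p\ll1$, Lemma \ref{lem:elem}(a) proves the proposition when $L$ is bounded. We may thus assume that $L$, and hence $X$, is large. By the same lemma, Cauchy--Schwarz and Mertens' theorem, the primes $p>X/Z$ contribute $O((\log X)^{-1/8})$. It therefore suffices to show that $\|D_{\mc C}\|_1^2\ll(\log L)/L$ when $\mc C\subseteq(\sqrt X,X/Z]$. Write
$$
G:=g_{\mc C},\qquad F(t):=\frac1X\sum_{X/4<n\le X}G(n)n^{-it}.
$$
For $n\le X$ we have $|G(n)|^2=\sum_{p\in\mc C,\,p|n}|b(p)|^2$, so $\sum_{n\le Y}|G(n)|^2\ll Y$ for all $Y\le X$.

\begin{lem}\label{lem:Planch}
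We have $\displaystyle\|D_{\mc C}\|_1^2\ll\frac1L+\int_{T_0\le|t|\le T}|F(t)|^2dt$.
\end{lem}
\begin{proof}
Let $\nu$ be the restriction to $(X/4,X]$ of the measure $\sum_nG(n)\delta_n-A_{\mc C}\,dx$. Its total variation is $O(X)$, and $hD_{\mc C}(n)=\nu((n-h,n])$ for $X/2<n\le X$. Put $\theta:=e^{2L}/X\le\sqrt h/X$ and $\phi(y):=\theta^{-1}\nu((ye^{-\theta},y])$. Then $\int_{n-h}^n\phi(y)\,dy/y$ is the integral against $\nu$ of a weight with values in $[0,1]$, which agrees with $1_{(n-h,n]}$ except within $\sqrt h$ of the endpoints. Summing over $n$ gives
$$
\|D_{\mc C}\|_1\ll h^{-1/2}+\frac1X\int_{X/4}^X|\phi(y)|\frac{dy}y .
$$
With $F_0(t):=A_{\mc C}X^{-1}\int_{X/4}^Xx^{-it}dx\ll(1+|t|)^{-1}$, we have
$$
\int_0^\infty\phi(y)y^{-it}\frac{dy}y=X\big(F(t)-F_0(t)\big)\frac{1-e^{-i\theta t}}{i\theta t}.
$$
Cauchy--Schwarz and Plancherel's theorem now give
$$
\|D_{\mc C}\|_1^2\ll\frac1h+\int_{\mb R}|F(t)-F_0(t)|^2\min\{1,(\theta t)^{-2}\}\,dt .
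$$
As $\nu((0,x])\ll\sum_{p\in\mc C}|b(p)|\ll X/Z$, partial summation shows that $F(t)-F_0(t)\ll(1+|t|)/Z$. So the range $|t|<T_0$ contributes $O(T_0^3/Z^2)$. Outside this range, $F_0$ contributes $O(1/T_0)$. By \eqref{eq:MVT} on dyadic intervals, the contribution of $F$ from $|t|>T$ is $\ll(\theta T)^{-2}=e^{-2L}$. Each of these errors is $O(1/L)$.
\end{proof}

\subsection{Factorization and moments}
From here on $q$ denotes a prime. For $j\ge1$ put
$$
L_j:=L^{j^2},\qquad Q_j:=e^{L_j},\qquad P_j:=\exp\big(10^6L^{j^2-j}\log L\big),
$$
and let $J$ be maximal with $Q_J\le Z$. Then $J\ge2$, so $J^2-J\ge\frac29(J+1)^2$, and hence $\log P_J\ge(\log X)^{1/6}$.

By cutting $(P,Q]$ into \emph{blocks} we mean partitioning it into at most $(\log Q)^2$ intervals $(u,v]$ with $\log(v/u)\le1/\log Q$. For $j\le J$, cut $(P_j,Q_j]$ into blocks, said to be of \emph{level} $j$. Let $\Omega_j(r)$ count the prime factors of $r$ in $(P_j,Q_j]$ with multiplicity. For a block $I=(u,v]$ of level $j$, set
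$$
V_I(t):=\frac1u\sum_{q\in I}q^{-it},\qquad R_I(t):=\frac uX\sum_{X/(4u)<r\le X/v}\frac{G(r)}{1+\Omega_j(r)}r^{-it}.
$$
Also cut $(\sqrt X,X/Z]$ into blocks, called \emph{large}. For a large block $I=(u,v]$, set
$$
W_I(t):=\frac1u\sum_{p\in I\cap\mc C}b(p)p^{-it},\qquad M_I(t):=\frac uX\sum_{X/(4u)<m\le X/v}m^{-it}.
$$

\begin{lem}\label{lem:factor}
For $1\le j\le J$ we have
$$
\int_{-X}^X\Big|F-\sum_{I\text{ of level }j}V_IR_I\Big|^2dt\ll\frac{\log L}{L^j},\qquad
\int_{-X}^X\Big|F-\sum_{I\text{ large}}W_IM_I\Big|^2dt\ll\frac1{\log X}.
$$
\end{lem}
\begin{proof}
Since $G(qr)=G(r)$ for $q\le Z$, we have
$$
\sum_{I\text{ of level }j}V_I(t)R_I(t)=\frac1X\sum_{X/4<n\le X}w(n)G(n)n^{-it}
$$
with $0\le w(n)\le1$. Moreover $w(n)=1$ unless $n$ has no prime factor in $(P_j,Q_j]$, has a repeated one, or lies within a factor $e^{1/L_j}$ of $X/4$ or $X$. If $p\in\mc C$ then $X/p\ge Z\ge Q_j$. So by \eqref{eq:sieve} the number of such $n$ divisible by $p$ is
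$$
\ll\frac Xp\Big(\frac{\log P_j}{L_j}+\frac1{P_j}+\frac1{L_j}\Big)\ll\frac Xp\cdot\frac{\log L}{L^j}.
$$
The sum of $|G(n)|^2$ over these $n$ is therefore $\ll XL^{-j}\log L$, and \eqref{eq:MVT} gives the first bound. The second is proved in the same way. In that case the only terms of $F$ that are lost have $n$ within a factor $1+O(1/\log X)$ of $X/4$ or $X$.
\end{proof}

\begin{lem}\label{lem:moment}
Let $I=(u,v]$ and $I'=(y,y']$ be blocks of levels at most $J$, and let $k\in\mb N$.\\
(a) If $y^k\ge u$, then $\int_{-X}^X|V_{I'}^kR_I|^2dt\ll(2k)^{2k}$.\\
(b) If $y^k\ge X$, then $\int_{-X}^X|V_{I'}|^{2k}dt\ll(2k)^k$.
\end{lem}
\begin{proof}
(a) Put $N:=(2y)^kX/u\ge X$, and write $V_{I'}^kR_I=2^kN^{-1}\sum_{n\le N}c(n)n^{-it}$. If $c(n)\ne0$, then $n=pm$ for a unique $p\in\mc C$, and $|c(n)|\le k!\,|b(p)|\,\tau(m)$, where $\tau(m)$ counts the divisors of $m$ composed of primes in $I'$. For every $Y>0$,
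$$
\sum_{m\le Y}\tau(m)^2\le Y\prod_{q\in I'}\Big(1+\frac3q+\frac5{q^2}+\cdots\Big)\ll Y .
$$
Thus $\sum_n|c(n)|^2\ll k!^2N$ by \eqref{eq:b}, and \eqref{eq:MVT} bounds the integral by $O(4^kk!^2)$.

(b) Here $V_{I'}^k=y^{-k}\sum_{n\le(2y)^k}c(n)n^{-it}$, with $0\le c(n)\le k!$ and $\sum_nc(n)\le y^k$. So \eqref{eq:MVT} bounds the integral by $O(2^kk!)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:direct}}
Put $\alpha:=10^{-4}$, $\gamma_j:=2^{-j}\alpha$ and $\alpha_j:=\alpha-\gamma_j$, so that $\alpha_j-\alpha_{j-1}=\gamma_j$. Since $\gamma_j\log P_j=100\cdot2^{-j}L^{j^2-j}\log L$, we have
\begin{equation}\label{eq:param}
P_j^{\gamma_j}\ge Q_{j-1}^2L_j^8,\qquad4\log L_j\le\gamma_j\log P_{j-1}\qquad(j\ge2).
\end{equation}
Partition the range $T_0\le|t|\le T$ as follows. Place $t$ in $\mc T_j$ if $j\le J$ is the least level at which every block $I=(u,v]$ satisfies $|V_I(t)|\le u^{-\alpha_j}$. Place $t$ in $\mc U$ if there is no such level.

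\emph{The sets $\mc T_j$.} We claim that every block $I=(u,v]$ of level $j$ satisfies
\begin{equation}\label{eq:claim}
\int_{\mc T_j}|V_IR_I|^2dt\ll L_j^{-8}.
\end{equation}
If $j=1$ then $u\le X/T$, so $\int_{-T}^T|R_I|^2dt\ll1$ by \eqref{eq:MVT}. This suffices, as $|V_I|\le P_1^{-\alpha_1}=L^{-50}$ on $\mc T_1$.

If $j\ge2$, then for each $t\in\mc T_j$ some block $I'=(y,y']$ of level $j-1$ has $y^{\alpha_{j-1}}|V_{I'}(t)|>1$. For each $I'$ let $k:=\lceil\log u/\log y\rceil$. Then $u\le y^k\le uQ_{j-1}$ and $2k\le4\log u/\log P_{j-1}\le L_j$, so $(2k)^{2k}\le u^{\gamma_j}$ by \eqref{eq:param}. Lemma \ref{lem:moment}(a) and \eqref{eq:param} give
\begin{align*}
\int_{\mc T_j}|V_IR_I|^2dt&\le u^{-2\alpha_j}(uQ_{j-1})^{2\alpha_{j-1}}\sum_{I'}\int_{-X}^X|V_{I'}^kR_I|^2dt\\
&\ll L_{j-1}^2Q_{j-1}u^{-\gamma_j}\le Q_{j-1}^2P_j^{-\gamma_j}\le L_j^{-8},
\end{align*}
which proves \eqref{eq:claim}. There are at most $L_j^2$ blocks of level $j$. By Cauchy--Schwarz and Lemma \ref{lem:factor},
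\begin{equation}\label{eq:Tj}
\sum_{j\le J}\int_{\mc T_j}|F|^2dt\ll\sum_{j\ge1}\Big(L_j^{-4}+\frac{\log L}{L^j}\Big)\ll\frac{\log L}L .
\end{equation}

\emph{The set $\mc U$.} For each $t\in\mc U$ some block $I'=(y,y']$ of level $J$ has $y^\alpha|V_{I'}(t)|>1$. Apply Lemma \ref{lem:moment}(b) with $k:=\lceil\log X/\log y\rceil\le2(\log X)^{5/6}$. Since $y^k\le XZ$ and $(2k)^k=X^{o(1)}$, we obtain
$$
|\mc U|\ll L_J^2(XZ)^{2\alpha}X^{o(1)}\ll X^{3\alpha}.
$$
Let $I=(u,v]$ be a large block and put $M:=X/u$, so that $Z\le M\le u$. We bound $M_I$ by \eqref{eq:zeta}. We integrate $|W_I|^2$ by \eqref{eq:MVT} where $|t|<M$, and by \eqref{eq:HM} elsewhere. As $\sum_{p\in I}|b(p)|^2\ll u$, this gives
$$
\int_{\mc U}|W_IM_I|^2dt\ll\frac1{T_0^2}+\Big(1+\frac{X^{1/2+3\alpha}}u\Big)(\log X)\exp\Big(-\frac{(\log M)^3}{100(\log X)^2}\Big).
$$
If $u\ge X^{2/3}$, the last term is $\ll(\log X)\exp(-(\log X)^{1/4}/100)$, because $M\ge Z$. Otherwise $M>X^{1/3}$, and it is $\ll X^{3\alpha-1/2700}\log X$. In both cases the integral is $O(T_0^{-2})$. Summing over the large blocks by Cauchy--Schwarz and using Lemma \ref{lem:factor}, we find that
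$$
\int_{\mc U}|F|^2dt\ll\frac{(\log X)^4}{T_0^2}+\frac1{\log X}\ll\frac1L .
$$
With \eqref{eq:Tj} and Lemma \ref{lem:Planch}, this gives $\|D_{\mc C}\|_1^2\ll(\log L)/L$, as required.\qed

\end{document}
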